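\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,stmaryrd}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\arc}{\mathscr{L}_{\infty}}
\newcommand{\mds}{\mathcal{N}}
\newcommand{\torus}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fkm}{\mathfrak{m}}
\newcommand{\fko}{\mathfrak{o}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\bm}{\boldsymbol{m}}
\newcommand{\bell}{\boldsymbol{\ell}}
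\newcommand{\acc}[2]{\langle #1,#2\rangle}
\newcommand{\ide}[1]{\langle #1\rangle}
\newcommand{\dblbr}[1]{\llbracket #1\rrbracket}
\newcommand{\dbT}{\dblbr{t}}
\newcommand{\ctens}{\mathbin{\widehat{\otimes}}}
\newcommand{\eps}{\varepsilon}

\title[Formal neighborhoods along toric Nash sets]{Formal neighborhoods along
toric Nash sets: a short proof of the comparison theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{14B20, 14E18, 14M25}
\keywords{Arc schemes, Nash sets, toric varieties, Weierstrass preparation}

\begin{document}

\begin{abstract}
Bourqui, Mor\'an Ca\~n\'on and Sebag proved that the generic point of a toric
Nash set and its general rational arcs have the same formal neighborhood, up to
an extension of scalars and an infinite dimensional formal disk. We give a short
proof of their theorem, including the explicit finite dimensional model. One
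multiplication morphism computes all these neighborhoods at once, by the
Weierstrass preparation theorem. The argument works over any field and does not
use normality.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
This note gives a short and self-contained proof of the main theorem of
\cite{BMS}, which relates the local structures of the arc scheme $\arc(V)$ of a
toric variety $V$ at two very different types of points.

\subsection{}
The points of the first type are the generic points of the Nash sets attached
to divisorial valuations. Reguera proved that their formal neighborhoods are
noetherian, and derived from this the curve selection lemma used in the study
of the Nash problem (\cite{Reg:CSL,Reg:sing}). For toric valuations, the
irreducible components of these neighborhoods and their dimensions were
determined independently in \cite{Reg:tor} and \cite{BMS}.

\subsection{}
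The points of the second type are the rational arcs not contained in the
singular locus. By the theorem of Grinberg, Kazhdan and Drinfeld
(\cite{GK,Dri}), the formal neighborhood of such an arc splits into a finite
dimensional model and countably many formal disks. Bourqui and Sebag computed a
model in the toric case, and found that it is the same for all general rational
arcs of a toric Nash set (\cite{BS:toric}).

\subsection{}
They then asked whether this model is related to the generic point of the Nash
set (\cite[Question 7.13]{BS:local}). The answer is the following theorem. It
is due to Bourqui, Mor\'an Ca\~n\'on and Sebag when $k$ has characteristic zero
and $V$ is normal (\cite[Theorem 1.6]{BMS}).

\begin{thm}\label{thm:main}
Let $V$ be an affine toric variety over a field $k$. Let $\mds_v$ be the Nash
set of a toric divisorial valuation $v$ on $V$, with generic point $\eta_v$,
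and put $\kappa_v:=\kappa(\eta_v)$. Then $\mds_v$ has a dense open subset $U$,
with $U(k)\neq\varnothing$, such that for every $\alpha\in U(k)$ one has an
isomorphism of formal $\kappa_v$-schemes
\[
\widehat{\arc(V)}_{\eta_v}\ctens_{\kappa_v}\kappa_v\dblbr{(T_i)_{i\in\N}}
\;\cong\;\widehat{\arc(V)}_{\alpha}\ctens_k\kappa_v .
\]
\end{thm}

We deduce it from theorem \ref{thm:comparison}, which expresses both
neighborhoods in terms of the model of \cite{BS:toric} and contains the precise
form \cite[Theorem 6.18]{BMS} of the comparison. The $\kappa_v$-structure on
the left may be given by any coefficient field containing $k$.

\subsection{}
The proof in \cite{BMS} replaces $V$ by a complete intersection, and finds a
presentation of the completed local ring at $\eta_v$ by means of a Hensel lemma
in infinitely many variables. Weierstrass preparation and division then turn
this presentation into that of the model. The result for rational arcs is
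quoted from \cite{BS:toric}.

We know of no other proof, but two later works are close. Bourqui and Mor\'an
Ca\~n\'on obtained the analogous theorem for analytically irreducible curve
singularities, by interpreting a presentation in terms of deformations of the
generic arc (\cite{BM}). Chiu extended Drinfeld's theorem to arcs with
arbitrary residue field on any variety over a perfect field, up to a finite
separable extension of coefficient fields (\cite{Chiu}). There the point at
which the finite dimensional scheme is completed moves with the arc, so that
his result does not by itself give theorem \ref{thm:main}.

\subsection{}
Our proof uses no presentation of a local ring of $\arc(V)$. Write
$V=\Spec(k[S])$, so that an arc is a family of power series depending
multiplicatively on $\bm\in S$. Let $G$ be the scheme of such families
consisting of units, and $W$ the scheme of those consisting of monic
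polynomials of the degrees prescribed by $v$. Multiplication is a morphism of
$k$-schemes
\[
\mu\colon G\times_k W\longrightarrow\arc(V).
\]
Let $o\in W(k)$ be the family of powers of $t$. There are two steps.
\begin{enumerate}
\item The morphism $\mu$ identifies $G\times\{o\}$ with a dense open subset of
$\mds_v$ (lemma \ref{lem:orbit}).
\item At every point of $G\times\{o\}$, rational or not, $\mu$ induces an
isomorphism of formal neighborhoods. Its inverse is Weierstrass factorization
(proposition \ref{prop:product}).
\end{enumerate}
Now $W$ is of finite type and $G$ is open in an infinite dimensional affine
space. The theorem follows by completing $G\times_k W$ at the generic point and
at a rational point of $G\times\{o\}$.

\subsection{}
The ingredients have the following origins. The use of test rings and
Weierstrass preparation is Drinfeld's (\cite{Dri}), and test rings with larger
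residue fields are used in \cite{Chiu}. The scheme $W$ and the treatment of
rational toric arcs by the Weierstrass theorems come from \cite{BS:toric}.
Uniqueness of the factorization is also applied to binomial relations in
\cite[Section 5]{BMS}. Step (1) is known from Ishii's work
(\cite{Ish:toric,Ish:maximal}; see also \cite[Proposition 6.3]{BMS}). The
morphism $\mu$ is an analog, on the affine line, of the global-to-local
morphism which Bouthier, Ng\^o and Sakellaridis study at rational points
(\cite[Sections 2 and 3]{BNS}).

Our contribution is to observe that step (2) holds at the generic point for the
same reason as at a rational point. Since $\mu$ is a morphism of $k$-schemes,
one can test it without choosing a coefficient field, and the factor $G$
supplies one afterwards. None of the results recalled in this introduction is
used in the proof.

\section{Conventions and notation}

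\subsection{}
We fix a field $k$ of any characteristic. Semigroups have a neutral element,
which morphisms preserve. A ring is viewed as a semigroup under multiplication.

\subsection{}
Let $x$ be a point of a $k$-scheme $X$, with residue field $\kappa(x)$. The
\emph{formal neighborhood} $\widehat X_x$ is the formal spectrum of
$\widehat\cO_{X,x}:=\varprojlim_e\cO_{X,x}/\fkm_x^e$. For a field $K$, we put
\[
K\dblbr{(T_i)_{i\in\N}}:=\varprojlim_e K[(T_i)_{i\in\N}]/\ide{T_i\,;\,i\in\N}^e .
\]
These rings carry the inverse limit topology. The symbol $\ctens$ stands for
completed tensor products and for the corresponding products of formal schemes.
A \emph{coefficient field} at $x$ is a $k$-algebra section of
$\widehat\cO_{X,x}\to\kappa(x)$. It makes $\widehat X_x$ a formal
$\kappa(x)$-scheme.

\subsection{}
A \emph{test ring} is a local $k$-algebra $A$ whose maximal ideal $\fkm_A$ is
nilpotent. \emph{Nothing is required of its residue field.} A bar denotes
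reduction modulo $\fkm_A$. We write $X(A)_x$ for the set of $k$-morphisms
$\Spec(A)\to X$ with image $\{x\}$, that is, of local $k$-algebra morphisms
$\cO_{X,x}\to A$.

\subsection{}
A \emph{Weierstrass polynomial} of degree $r$ over a test ring $A$ is a monic
polynomial $p\in A[t]$ such that $\bar p=t^r$. We need the classical
preparation theorem (\cite[Chapter IV, Theorem 9.2]{Lang}) only over test
rings. As these may be non-noetherian, we recall the proof.

\begin{lemma}\label{lem:WPT}
Let $A$ be a test ring and $f\in A\dbT$, with $\ord_t(\bar f)=r<\infty$. Then
$f=up$ for a unique unit $u\in A\dbT^{\times}$ and a unique Weierstrass
polynomial $p$ of degree $r$.
\end{lemma}

\begin{proof}
This is clear if $\fkm_A=0$. Assume that $\fkm_A^{e+1}=0$ with $e\geq1$, and
put $I:=\fkm_A^e$. By induction $f$ has a unique factorization over $A/I$. Lift
its factors to a unit $u$ and a Weierstrass polynomial $p$ over $A$. The
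factorizations over $A$ are then the solutions of $f=(u+a)(p+b)$ with
$a\in I\dbT$, $b\in I[t]$ and $\deg(b)<r$. Since $\fkm_AI=0$, this equation
reads
\[
u^{-1}(f-up)=b+t^ru^{-1}a .
\]
The left side lies in $I\dbT$, and splitting it at degree $r$ gives the only
solution.
\end{proof}

\section{Recollection on toric varieties and their Nash sets}\label{sec:toric}

\subsection{}
The arc scheme of an affine $k$-scheme $V$ of finite type is the affine
$k$-scheme $\arc(V)$ representing the functor $A\mapsto V(A\dbT)$ on
$k$-algebras. A point $\alpha\in\arc(V)$ gives a morphism
$\alpha^*\colon\cO(V)\to\kappa(\alpha)\dbT$, and we put
$\ord_\alpha:=\ord_t\circ\,\alpha^*$. The \emph{Nash set} $\mds_v$ of a
divisorial valuation $v$ is the closure of
$\{\alpha\in\arc(V)\,;\,\ord_\alpha=v\}$.

\subsection{}
Let $M$ be a lattice of rank $d\geq1$ and $N$ its dual. Let $S\subset M$ be a
semigroup, generated by $\bm_1,\dots,\bm_h$, which spans $M$ as a group. From
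now on $V$ is the affine toric variety $\Spec(k[S])$, with torus
$\torus=\Spec(k[M])$. The normal case is $S=\sigma^\vee\cap M$, for a strongly
convex rational polyhedral cone $\sigma$. Put $G:=\arc(\torus)$. For every
$k$-algebra $A$ one has, in terms of semigroup morphisms,
\[
\arc(V)(A)=\Hom(S,A\dbT),\qquad
G(A)=\Hom(M,A\dbT^\times)=\Hom(S,A\dbT^\times).
\]
Such morphisms can be multiplied pointwise. We denote by $z_{i,s}$ the function
on $\arc(V)$ sending $\gamma$ to the coefficient of $t^s$ in $\gamma(\bm_i)$.

Fix a basis of $M$. A point of $G$ then amounts to $d$ invertible series
$u_j(t)=\sum_s u_{j,s}t^s$, whence
\begin{equation}\label{eq:G}
\cO(G)=k[u_{j,s}\,;\,1\leq j\leq d,\ s\in\N][u_{1,0}^{-1},\dots,u_{d,0}^{-1}].
\end{equation}
Thus $G$ is integral. Let $\xi$ be its generic point and $K:=\Frac(\cO(G))$.

\subsection{}
The toric divisorial valuations on $V$ are of the form
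\[
\ord_{\bn}\Bigl(\sum_{\bm} c_{\bm}\chi^{\bm}\Bigr)
:=\min\{\acc{\bm}{\bn}\,;\,c_{\bm}\neq0\},
\]
where $\bn\in N$ is nonnegative on $S$. We fix such an $\bn$, write
$\mds_{\bn}$ for its Nash set and put $r_i:=\acc{\bm_i}{\bn}$. Let
$t^{\bn}\in\arc(V)(k)$ be the arc $\bm\mapsto t^{\acc{\bm}{\bn}}$. It belongs
to the locally closed subscheme $U_{\bn}$ of $\arc(V)$ defined by
\[
z_{i,s}=0\quad(0\leq s<r_i),\qquad z_{i,r_i}\neq0,\qquad\text{for }1\leq i\leq h .
\]

\begin{lemma}\label{lem:orbit}
The map $\theta\colon u\mapsto u\cdot t^{\bn}$ is an isomorphism from $G$ onto
$U_{\bn}$. Moreover $U_{\bn}$ is a dense open subset of $\mds_{\bn}$. In
particular the generic point of $\mds_{\bn}$ is $\eta_{\bn}:=\theta(\xi)$, and
$\theta$ identifies $\kappa(\eta_{\bn})$ with $K$.
\end{lemma}

\begin{proof}
The $A$-points of $U_{\bn}$ are the morphisms $\gamma\colon S\to A\dbT$ such
that $\gamma(\bm)\in t^{\acc{\bm}{\bn}}A\dbT^\times$ for
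$\bm=\bm_1,\dots,\bm_h$, hence for all $\bm\in S$. As $t$ is not a zero divisor
in $A\dbT$, the first assertion follows.

Let $f=\sum c_{\bm}\chi^{\bm}\in k[S]$ be nonzero and $r:=\ord_{\bn}(f)$. The
series $\eta_{\bn}^*(f)$ is divisible by $t^r$. Its coefficient of $t^r$ is the
nonzero Laurent polynomial $\sum_{\acc{\bm}{\bn}=r}c_{\bm}\chi^{\bm}$ evaluated
at the indeterminates $u_{1,0},\dots,u_{d,0}$. Hence
$\ord_{\eta_{\bn}}=\ord_{\bn}$, and
\[
\{\eta_{\bn}\}\subset\{\alpha\,;\,\ord_\alpha=\ord_{\bn}\}\subset U_{\bn}
\subset\overline{\{\eta_{\bn}\}} .
\]
So $\mds_{\bn}$ is the closure of $U_{\bn}$, and a locally closed set is open
in its closure.
\end{proof}

\section{Two general lemmas on formal neighborhoods}

The statements of this section involve neither arcs nor toric varieties. They
are applied in section \ref{sec:comparison}.

\subsection{}
The first one says that test rings detect isomorphisms of formal neighborhoods
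at arbitrary points.

\begin{lemma}\label{lem:yoneda}
Let $f\colon Y\to X$ be a morphism of $k$-schemes, $y\in Y$ and $x:=f(y)$. If
$Y(A)_y\to X(A)_x$ is bijective for every test ring $A$, then $f$ induces an
isomorphism $\widehat Y_y\cong\widehat X_x$.
\end{lemma}

\begin{proof}
Let $e\geq1$. Consider the category of test rings $A$ such that $\fkm_A^e=0$,
with local $k$-algebra morphisms. Its objects $\cO_{X,x}/\fkm_x^e$ and
$\cO_{Y,y}/\fkm_y^e$ represent the functors $A\mapsto X(A)_x$ and
$A\mapsto Y(A)_y$. By the Yoneda lemma, the morphism
$\cO_{X,x}/\fkm_x^e\to\cO_{Y,y}/\fkm_y^e$ induced by $f$ is an isomorphism. Now
take the limit over $e$.
\end{proof}

\subsection{}
The second one serves only to pass from one coefficient field to all of them.

\begin{lemma}\label{lem:coeff}
Let $C$ be a $k$-algebra, $\fko$ an ideal with $C/\fko=k$, and $F$ a field
extension of $k$. Put $R_e:=F\otimes_k(C/\fko^e)$ and $R:=\varprojlim_eR_e$.
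For every $k$-algebra section $\iota\colon F\to R$ of $R\to R_1=F$, there is an
automorphism of the topological $k$-algebra $R$ sending $\lambda\otimes1$ to
$\iota(\lambda)$ for all $\lambda\in F$.
\end{lemma}

\begin{proof}
The formula $\varphi_e(\lambda\otimes c):=\iota(\lambda)(1\otimes c)$ defines
compatible endomorphisms of the $k$-algebras $R_e$. Since
$\iota(\lambda)\equiv\lambda\otimes1$ modulo $\fko R_e$, the additive map
$\varphi_e-\mathrm{Id}$ sends $\fko^jR_e$ into $\fko^{j+1}R_e$ for all
$j\geq0$. It is therefore nilpotent, and $\varphi_e$ is bijective.
\end{proof}

\section{The comparison of formal neighborhoods}\label{sec:comparison}

\subsection{}\label{ssec:model}
We keep the notation of section \ref{sec:toric} and first describe the finite
dimensional model. For a $k$-algebra $A$, put
\[
W(A):=\{p\in\Hom(S,A[t])\,;\,p(\bm)\text{ is monic of degree }\acc{\bm}{\bn}
\text{ for all }\bm\in S\}.
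\]
Let $L:=\{\bell\in\Z^h\,;\,\sum_i\ell_i\bm_i=0\}$. To give $p$ is to give the
polynomials $P_i=p(\bm_i)=t^{r_i}+\sum_{s<r_i}Z_{i,s}t^s$, subject to the
relations of $S$, namely
\begin{equation}\label{eq:W}
\prod_{\ell_i>0}P_i^{\ell_i}=\prod_{\ell_i<0}P_i^{-\ell_i}\qquad(\bell\in L).
\end{equation}
Equating the coefficients of the powers of $t$, we see that $W$ is a closed
subscheme of the affine space with the finitely many coordinates $Z_{i,s}$. It
contains the origin $o$, which is the morphism
$\bm\mapsto t^{\acc{\bm}{\bn}}$. We put $\cW(\bn):=\widehat W_o$.

\begin{remark}
This is the formal scheme denoted by $\cW(\bn)$ in
\cite[\S6.11 and Remark 6.15]{BMS}. There, \eqref{eq:W} may be imposed only for
$\bell$ in certain subsets generating the group $L$, but this gives the same
scheme. Indeed, monic polynomials are not zero divisors, so they are units in
the total ring of fractions of $A[t]$, and \eqref{eq:W} says that $\bell$ is in
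the kernel of the group morphism $\bell\mapsto\prod_iP_i^{\ell_i}$.
\end{remark}

\subsection{}
The pointwise product is functorial in $A$, so it defines a morphism of
$k$-schemes
\[
\mu\colon G\times_kW\longrightarrow\arc(V),\qquad(u,p)\longmapsto u\cdot p ,
\]
whose restriction to $G\times\{o\}$ is $\theta$. Since $o$ is $k$-rational, for
every point $g\in G$ there is exactly one point of $G\times_kW$ with
projections $g$ and $o$. We denote it by $(g,o)$. The next statement is the
heart of the proof.

\begin{proposition}\label{prop:product}
For every point $g$ of the scheme $G$, the morphism $\mu$ induces an
isomorphism from the formal neighborhood of $(g,o)$ in $G\times_kW$ onto that
of $\theta(g)$ in $\arc(V)$.
\end{proposition}

\begin{proof}
By lemma \ref{lem:yoneda}, we have to check that for every test ring $A$ the
map
\[
G(A)_g\times W(A)_o\longrightarrow\arc(V)(A)_{\theta(g)},\qquad
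(u,p)\longmapsto u\cdot p
\]
is bijective. Note that $p\in W(A)$ lies in $W(A)_o$ if and only if every
$p(\bm)$ is a Weierstrass polynomial.

Let $\gamma\colon S\to A\dbT$ be an element of the target. Since
$\theta(g)\in U_{\bn}$, the series $\bar\gamma(\bm)$ has order
$\acc{\bm}{\bn}$ for every $\bm\in S$. By lemma \ref{lem:WPT} there is a unique
factorization
\[
\gamma(\bm)=u(\bm)\,p(\bm)
\]
into a unit and a Weierstrass polynomial of degree $\acc{\bm}{\bn}$. Hence
$\gamma$ has at most one preimage.

Units and Weierstrass polynomials are both stable under products. Uniqueness,
applied to $\gamma(\bm+\bm')=\gamma(\bm)\gamma(\bm')$ and to $\gamma(0)=1$,
therefore shows that $u$ and $p$ are semigroup morphisms. Thus $u\in G(A)$ and
$p\in W(A)_o$. Finally $\theta(\bar u)=\bar u\cdot t^{\bn}=\bar\gamma$ has
image $\theta(g)$. As $\theta$ is injective, $u\in G(A)_g$, and $(u,p)$ is a
preimage of $\gamma$.
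\end{proof}

\subsection{}
Taking $g$ generic, and then rational, gives the comparison theorem in its
precise form.

\begin{thm}\label{thm:comparison}
Let $V=\Spec(k[S])$ be an affine toric variety over a field $k$, and let
$\bn\in N$ be nonnegative on $S$. Let $\eta_{\bn}$ be the generic point of the
Nash set $\mds_{\bn}$, and $U_{\bn}\subset\mds_{\bn}$ the dense open subset of
lemma \ref{lem:orbit}.
\begin{itemize}
\item[(i)] There exists a coefficient field at $\eta_{\bn}$, and for every
choice of it there is an isomorphism of formal $\kappa(\eta_{\bn})$-schemes
\[
\widehat{\arc(V)}_{\eta_{\bn}}\cong\kappa(\eta_{\bn})\ctens_k\cW(\bn).
\]
In particular $\widehat\cO_{\arc(V),\eta_{\bn}}$ is the completion of a local
$\kappa(\eta_{\bn})$-algebra essentially of finite type.
\item[(ii)] For every $\alpha\in U_{\bn}(k)$ there is an isomorphism of formal
$k$-schemes
\[
\widehat{\arc(V)}_{\alpha}\cong\cW(\bn)\ctens_kk\dblbr{(T_i)_{i\in\N}}.
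\]
\end{itemize}
\end{thm}

\begin{proof}
Let $C:=\cO(W)$ and let $\fko\subset C$ be the maximal ideal of $o$.

(i) The point $(\xi,o)$ is the prime ideal $\cO(G)\otimes_k\fko$ of
$\cO(G)\otimes_kC$. Inverting first the nonzero elements of $\cO(G)$, we see
that its local ring is the localization of the finitely generated $K$-algebra
$K\otimes_kC$ at the maximal ideal $K\otimes_k\fko$. By proposition
\ref{prop:product},
\[
\widehat\cO_{\arc(V),\eta_{\bn}}\cong\varprojlim_eK\otimes_k(C/\fko^e)
=K\ctens_k\widehat\cO_{W,o}.
\]
On residue fields this is the identification $\kappa(\eta_{\bn})=K$ given by
$\theta$. So $\lambda\mapsto\lambda\otimes1$ is a coefficient field for which
(i) holds. By lemma \ref{lem:coeff}, (i) then holds for every coefficient
field.

(ii) Write $\alpha=\theta(g)$ with $g\in G(k)$. Enumerate the countably
infinite family of functions $u_{j,s}-u_{j,s}(g)$ as $T=(T_i)_{i\in\N}$. By
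\eqref{eq:G}, the local ring of $(g,o)$ is the localization of the polynomial
ring $C[T]$ at the maximal ideal $\ide{\fko,T}$. The powers of this ideal
define the same topology as the ideals $\ide{\fko}^e+\ide{T}^e$. By proposition
\ref{prop:product},
\[
\widehat\cO_{\arc(V),\alpha}\cong
\varprojlim_e\,(C/\fko^e)\otimes_k(k[T]/\ide{T}^e)
=\widehat\cO_{W,o}\ctens_kk\dblbr{(T_i)_{i\in\N}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
Write $v=\ord_{\bn}$ and take $U:=U_{\bn}$, which contains the rational arc
$t^{\bn}$. By theorem \ref{thm:comparison}, both sides are isomorphic over
$\kappa_v$ to the formal spectrum of
\[
\varprojlim_e\;\kappa_v\otimes_k(C/\fko^e)\otimes_k(k[T]/\ide{T}^e).\qedhere
\]
\end{proof}

\subsection{}
To conclude, we apply the method to the example treated at the end of
\cite{BMS}. Let $S\subset\Z^2$ be generated by $\bm_1=(0,1)$, $\bm_2=(1,0)$ and
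$\bm_3=(2,-1)$, so that $V$ is the quadric cone $z_1z_3=z_2^2$, and let
$\bn=(1,1)$. Then $r_1=r_2=r_3=1$ and $W$ is defined by $P_1P_3=P_2^2$. Writing
$P_2=t+a$ and $P_1=t+a+\eps$, this equation says that $P_3=t+a-\eps$ and
$\eps^2=0$. Taking $(\bm_1,\bm_2)$ as the basis of $M$, we obtain
\[
\widehat\cO_{\arc(V),\eta_{\bn}}\cong K\dblbr{a,\eps}/\ide{\eps^2},
\qquad K=k(u_{1,s},u_{2,s}\,;\,s\in\N).
\]
The isomorphism has a closed form: it sends the three series
$\sum_sz_{i,s}t^s$ to
\[
(t+a+\eps)\,u_1(t),\qquad(t+a)\,u_2(t),\qquad(t+a-\eps)\,u_2(t)^2u_1(t)^{-1}.
\]
In \cite{BMS} the coefficient field is generated by the $z_{1,s}$ and $z_{2,s}$
with $s\geq1$, and the $z_{3,s}$ are found by successive approximations. Since
$z_{2,s}=u_{2,s-1}+a\,u_{2,s}$, that coefficient field differs from $K$. It is
the use of the coefficients of the Weierstrass units, in place of those of the
arc itself, which makes the approximations unnecessary.

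\end{document}
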